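\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\dtdt}{\sqrt{-1}\,\partial t\wedge\bar\partial t}
\newcommand{\Lie}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Steady K\"ahler-Ricci solitons on vector bundles]{A short proof of existence and uniqueness for steady K\"ahler-Ricci solitons on vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Sch\"afer's existence and uniqueness theorems for $S^1$-invariant steady K\"ahler-Ricci solitons. In the uniqueness theorem, an explicit formula for the K\"ahler potential replaces the weighted $\partial\bar\partial$-Lemma. This lowers the required decay rate from $\delta>2$ to the optimal $\delta>1$ and removes all conditions on derivatives. In the degenerate case of a flat line bundle, uniqueness holds only up to dilation.
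\end{abstract}

\maketitle

\section{Introduction}

A K\"ahler form $\omega$ is called a \textit{steady K\"ahler-Ricci soliton} with vector field $X$ if $X$ is real holomorphic and
\begin{align}\label{soliton}
\Ric(\omega)=-\Lie_X\omega .
\end{align}
The first examples with $X\neq0$ were Hamilton's cigar on $\mathbb C$ \cite{Ham} and Cao's solitons on $\mathbb C^n$ and $K_{\mathbb{CP}^n}$ \cite{Cao96}. Their ODE method was later extended to bundles over K\"ahler-Einstein manifolds and their products, see for instance \cite{DW}. Further solitons have been found on crepant resolutions by solving a PDE (\cite{BM}, \cite{CD}).

Building on the momentum construction of Hwang-Singer \cite{HS}, Sch\"afer \cite{Sch} replaced the Einstein condition on the base by a condition on eigenvalues. He obtained the following two results. All manifolds are assumed to be connected.

\begin{theorem}[{\cite[Theorem 1.1]{Sch}}]\label{thm line}
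Let $(M,\omega_M)$ be a compact K\"ahler manifold such that the eigenvalues of $\Ric(\omega_M)$ relative to $\omega_M$ are non-negative constants. Then the class $[\pi^*\omega_M]$ on the canonical bundle $\pi:K_M\to M$ contains a 1-parameter family of complete steady K\"ahler-Ricci solitons.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{Sch}}]\label{thm vector}
Let $(D,\omega_D)$ be a compact K\"ahler manifold and $\pi:(E,h)\to D$ a Hermitian holomorphic vector bundle of rank $m$. Write $p:M=\mathbb P(E)\to D$ for the bundle of lines in $E$ and $\gamma$ for the curvature form of $(\mathcal O_{\mathbb P(E)}(-1),h)$. Suppose that the eigenvalues of $-\gamma$ relative to the K\"ahler form $\omega_M=p^*\omega_D-\gamma$ are non-negative constants, and that $\Ric(\omega_M)=-m\gamma$. Then the class $[\pi^*\omega_D]$ on $E$ contains a 1-parameter family of complete steady K\"ahler-Ricci solitons.
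\end{theorem}

To treat both cases together, we put $D=M$, $\omega_D=\omega_M$, $E=K_M$, $m=1$ and $p=\operatorname{id}$ in Theorem \ref{thm line}, and let $h$ be induced by $\omega_M$, so that $\gamma=-\Ric(\omega_M)$. We identify $D$ with the zero section and write
\[
t(v)=\log|v|_h^2,\qquad \Phi_s(v)=e^{s/2}v .
\]
The dilations $\Phi_s$ satisfy $t\circ\Phi_s=t+s$. Their generator is a real holomorphic vector field on all of $E$, which we denote by $\partial_t$. The families above consist of one soliton $\omega_\varphi$ for each vector field $X=-a\partial_t$ with $a>0$.

The larger part of \cite{Sch} is concerned with the uniqueness of $\omega_\varphi$. Biquard-Macbeth \cite[Proposition 1.2]{BM} had shown that two solitons with the same vector field agree if they differ by $\ddb u$, where $u$, $Xu$ and $\partial\bar\partial u$ tend to zero at infinity. The difficulty is to find such a function $u$ when only the difference of the metrics is known to decay. Our main purpose is to give an elementary solution of this problem, which leads to the following theorem.

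\begin{theorem}\label{thm unique}
Let $\omega_\varphi$ be one of the solitons of Theorem \ref{thm line} or \ref{thm vector}. Let $\omega$ be a steady K\"ahler-Ricci soliton on $E$ with the same vector field and the same de Rham class, such that
\begin{align}\label{decay}
|\omega-\omega_\varphi|_{\omega_\varphi}=O(t^{-\delta})\quad\text{as }t\to\infty,\quad\text{for some }\delta>1 .
\end{align}
\begin{itemize}
\item[(i)] If $\gamma\not\equiv0$, then $\omega=\omega_\varphi$.
\item[(ii)] If $\gamma\equiv0$, then $\omega=\Phi_c^*\omega_\varphi$ for some $c\in\mathbb R$. Here $c=0$ if and only if the two volume forms agree at some point of $D$.
\end{itemize}
\end{theorem}

In \cite[Theorem 1.3]{Sch}, the assumption is $\omega-\omega_\varphi\in C^\infty_{-\delta}$ for some $\delta>2$. This amounts to $|\nabla^k(\omega-\omega_\varphi)|=O(t^{-\delta-k})$ for all $k\geq0$, and so it is stronger than \eqref{decay}. Part (i) fails for $\delta=1$, see Example \ref{ex sharp}.

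Case (ii) occurs only when $E$ is a flat line bundle over a Ricci-flat base, and then $\omega_\varphi$ is locally the product of the base with a cigar. The statement in \cite{Sch} does not single out this case, but the dilation cannot be omitted: by Example \ref{ex cigar}, every $\Phi_c^*\omega_\varphi$ satisfies the assumptions made there.

Sch\"afer obtains the potential $u$ from a weighted $\partial\bar\partial$-Lemma for general exact forms. Its proof involves curvature and injectivity radius bounds, volume estimates, Hein's solution of the Poisson equation \cite{Hein} and two vanishing theorems for harmonic $1$-forms. Conlon-Deruelle \cite[Theorem A]{CD} prove uniqueness up to the flow of $X$ on crepant resolutions of Calabi-Yau cones, a class of manifolds which overlaps with ours. They allow slower decay than \eqref{decay}, but assume $JX$-invariance and bounds on all derivatives, and they rely on the mapping properties of the drift Laplacian on weighted spaces.

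We use instead that $\eta=\omega-\omega_\varphi$ is a difference of two solitons. By \eqref{soliton}, the derivative of $\eta$ along the dilations already has a potential, namely a multiple of the logarithm of the volume ratio. Integrating this function along rays gives a potential for $\eta$, whose behaviour at infinity can be read off directly. The only analytic tools are the $\partial\bar\partial$-Lemma on the compact manifold $D$ and the strong maximum principle. Integrating the logarithm of a volume ratio in time is the usual way of writing the K\"ahler-Ricci flow as a scalar equation (\cite{Cao85}, \cite{SW}). Here we combine it with the radial homotopy of the Poincar\'e Lemma.

Section \ref{sec existence} contains the proof of Theorems \ref{thm line} and \ref{thm vector}. In Section \ref{sec properties}, we compare $\omega_\varphi$ with its dilates and give the two examples mentioned above. Theorem \ref{thm unique} is proved in Section \ref{sec uniqueness}.

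\section{Calabi's Ansatz for line and vector bundles}\label{sec existence}

The computation in this section is Cao's \cite{Cao96}, in the form given in \cite[Section 2]{BM}, with a monomial replaced by the polynomial $Q$ of \cite{HS} and \cite{Sch}. We solve for the potential as a function of $|v|_h^2$, so that it is visibly smooth along the zero section in every rank.

\subsection{Notation and set-up}
Let $n=\dim_{\mathbb C}M$, so that $\dim_{\mathbb C}E=n+1$, and let $q:E\setminus D\to M$ be the projection. In both theorems we have
\begin{align}\label{setup}
\ddb t=-q^*\gamma\geq0,\qquad \Ric(\omega_M)=-m\gamma .
\end{align}
Let $\beta_1,\dots,\beta_n\geq0$ be the eigenvalues of $-\gamma$ relative to $\omega_M$. In an eigenbasis, $p^*\omega_D$ is also diagonal, with entries $\alpha_j=1$ in Theorem \ref{thm line} and $\alpha_j=1-\beta_j$ in Theorem \ref{thm vector}. As $p^*\omega_D$ is semi-positive of rank $n-m+1$, all $\alpha_j$ are non-negative and exactly $m-1$ of them vanish. Moreover $\alpha_j+\beta_j>0$. Hence $p^*\omega_D-x\gamma$ is positive for $x>0$, and
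\begin{align}\label{Q}
(p^*\omega_D-x\gamma)^n=Q(x)\,\omega_M^n,\qquad Q(x):=\prod_{j=1}^n(\alpha_j+\beta_jx).
\end{align}
The polynomial $Q$ has non-negative coefficients and vanishes at $0$ to order exactly $m-1$.

\subsection{The ODE}
Fix $a>0$ and set
\[
G(x):=\left(\int_0^xQ(y)e^{ay}\,dy\right)^{1/m},\qquad x\geq0 .
\]
The integral is $x^m$ times a smooth positive function on $[0,\infty)$, so $G$ is smooth up to $x=0$, with $G(0)=0$ and $G'(0)>0$. Also $G'>0$ on $(0,\infty)$ and $G$ is unbounded. Thus $G$ is a diffeomorphism of $[0,\infty)$, and we define $\tau=\tau(t):=G^{-1}(e^t)$. Differentiating $G(\tau)^m=e^{mt}$ gives
\begin{align}\label{ODE}
Q(\tau)\,\tau'=m\,e^{mt-a\tau}.
\end{align}
Substituting $e^{mt}=G(\tau)^m$, we find $\tau'=\varphi(\tau)$, where
\begin{align}\label{profile}
\varphi(x):=m\int_0^x\frac{Q(x-y)}{Q(x)}\,e^{-ay}\,dy,\qquad x>0 .
\end{align}
Since $Q$ has non-negative coefficients and degree at most $n$, we have
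\[
1-\frac{ny}{x}\leq\Big(1-\frac yx\Big)^n\leq\frac{Q(x-y)}{Q(x)}\leq1\qquad\text{for }0\leq y\leq x .
\]
Therefore $0<\varphi\leq m/a$ and $\varphi(x)=m/a+O(1/x)$ as $x\to\infty$. Because $\tau\to\infty$ as $t\to\infty$, it follows that $\tau/t\to m/a$ and
\begin{align}\label{asymptotics}
0<\tau'\leq\frac ma\ \text{ on }\mathbb R,\qquad \tau'=\frac ma+O(1/t)\ \text{ as }t\to\infty .
\end{align}

\subsection{Proof of Theorems \ref{thm line} and \ref{thm vector}}
The function $\psi(x):=\int_0^xG^{-1}(y)\,y^{-1}dy$ is smooth on $[0,\infty)$, with $\psi'(0)>0$. So
\[
\omega_\varphi:=\pi^*\omega_D+\ddb\,\psi(|v|_h^2)
\]
is a smooth closed $(1,1)$-form on $E$ in the class $[\pi^*\omega_D]$. Along $D$, it is the direct sum of $\omega_D$ and $\psi'(0)$ times the form defined by $h$ on the fibres, hence positive. On $E\setminus D$, the identity $\frac{d}{dt}\psi(e^t)=\tau$ gives
\begin{align}\label{ansatz}
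\omega_\varphi=q^*p^*\omega_D-\tau\,q^*\gamma+\tau'\,\dtdt .
\end{align}
This is positive as well, because $\tau,\tau'>0$ and $\partial t$ does not vanish on the fibres of $q$.

By \eqref{asymptotics} and \eqref{ansatz}, $|dt|_{\omega_\varphi}$ is bounded on $\{t\geq0\}$. So $t$ is bounded above on every metric ball. The sets $\{|v|_h\leq R\}$ are compact, and hence $\omega_\varphi$ is complete.

It remains to compute the Ricci form. Let $\zeta$ be the fibre coordinate of $q$ given by a local holomorphic frame of $\mathcal O_{\mathbb P(E)}(-1)$. Then $\partial t-d\zeta/\zeta$ is pulled back from $M$, so \eqref{Q}, \eqref{ODE} and \eqref{ansatz} yield
\[
\omega_\varphi^{n+1}=(n+1)\,m\,e^{mt-a\tau}\,q^*\omega_M^n\wedge\frac{\sqrt{-1}\,d\zeta\wedge d\bar\zeta}{|\zeta|^2}.
\]
Using \eqref{setup}, we conclude that
\begin{align*}
\Ric(\omega_\varphi)&=q^*\Ric(\omega_M)-\ddb(mt-a\tau)\\
&=a\,\ddb\tau=a\,\Lie_{\partial_t}\omega_\varphi
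\end{align*}
on $E\setminus D$. By continuity, \eqref{soliton} holds on $E$ with $X=-a\partial_t$. Different values of $a$ give different metrics by \eqref{asymptotics}. \qed

\begin{remark}
The function \eqref{profile} is the momentum profile found in \cite{Sch}, where $\mu=-a$, so these are the same solitons. The weight used there to define $C^\infty_{-\delta}$ is $1+\tau$, which is comparable to $t$ at infinity. The equation $\tau'=\varphi(\tau)$ determines $\tau$ only up to a translation in $t$, and another choice replaces $\omega_\varphi$ by some $\Phi_s^*\omega_\varphi$. This does not affect Theorem \ref{thm unique}, as one sees by pulling back both metrics.
\end{remark}

\section{Properties of $\omega_\varphi$ under dilations}\label{sec properties}

Pulling back by $\Phi_s$ preserves de Rham classes, and it preserves equation \eqref{soliton} for $X=-a\partial_t$. Each point of $D$ is fixed by $\Phi_s$, and the real determinant of $d\Phi_s$ there is $e^{ms}$. So every K\"ahler form $\omega$ on $E$ satisfies
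\begin{align}\label{jacobian}
(\Phi_s^*\omega)^{n+1}=e^{ms}\,\omega^{n+1}\quad\text{at the points of }D .
\end{align}
From now on, norms and covariant derivatives refer to $\omega_\varphi$ unless indicated otherwise.

\begin{lemma}\label{lem dilation}
The dilates of $\omega_\varphi$ have the following properties.
\begin{itemize}
\item[(i)] For each compact set $K\subset E\setminus D$, there is $C>0$ such that $\Phi_s^*\omega_\varphi\leq Cs\,\omega_\varphi$ on $K$ for all $s\geq1$.
\item[(ii)] If $\gamma\equiv0$, then $|\nabla^k(\Phi_s^*\omega_\varphi-\omega_\varphi)|=O(e^{-t})$ as $t\to\infty$, for each fixed $s\in\mathbb R$ and $k\geq0$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{ansatz},
\begin{align}\label{difference}
\begin{split}
\Phi_s^*\omega_\varphi-\omega_\varphi={}&-\big(\tau(t+s)-\tau(t)\big)\,q^*\gamma\\
&+\big(\tau'(t+s)-\tau'(t)\big)\,\dtdt .
\end{split}
\end{align}
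By \eqref{asymptotics}, the two coefficients are bounded by $m|s|/a$ and $m/a$. This proves (i).

If $\gamma\equiv0$, then $Q=1$, hence $m=1$ and $\tau'=(a+e^{-t})^{-1}$. The line bundle $E$ is flat, so it has local holomorphic frames of unit length, in which $t=\log|\zeta|^2$. Take as coordinates $\log\zeta$ together with coordinates from finitely many relatively compact charts of $D$. On $\{t\geq0\}$, the coefficient matrix of $\omega_\varphi$ and its inverse are then bounded with all derivatives, while the coefficients of \eqref{difference} are $O(e^{-t})$ with all derivatives. This proves (ii).
\end{proof}

For $s\neq0$, the soliton $\Phi_s^*\omega_\varphi$ has the same class and vector field as $\omega_\varphi$, but it differs from $\omega_\varphi$ by \eqref{jacobian}. This gives the examples announced in the introduction.

\begin{example}[The rate $\delta=1$]\label{ex sharp}
We have $0\leq-\tau q^*\gamma\leq\omega_\varphi$, so $|q^*\gamma|=O(1/t)$. Then \eqref{asymptotics} and \eqref{difference} give $|\Phi_s^*\omega_\varphi-\omega_\varphi|=O(1/t)$. Thus Theorem \ref{thm unique} (i) is false for $\delta=1$.
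\end{example}

\begin{example}[The flat case]\label{ex cigar}
If $\gamma\equiv0$, then $\Phi_s^*\omega_\varphi-\omega_\varphi\in C^\infty_{-\delta}$ for every $\delta$, by Lemma \ref{lem dilation} (ii). So every value of $c$ occurs in Theorem \ref{thm unique} (ii), even under the assumptions of \cite[Theorem 1.3]{Sch}. When $D$ is a point, these metrics are the cigars $\sqrt{-1}\,d\zeta\wedge d\bar\zeta/(e^{-s}+a|\zeta|^2)$ on $\mathbb C$.
\end{example}

\section{Uniqueness}\label{sec uniqueness}

\subsection{Reduction to two propositions}
In this section, $\omega$ is a K\"ahler form on $E$ which solves \eqref{soliton} with $X=-a\partial_t$ and satisfies $[\omega]=[\omega_\varphi]$. No symmetry of $\omega$ is assumed. We set
\[
\eta:=\omega-\omega_\varphi,\qquad F:=\log\frac{\omega^{n+1}}{\omega_\varphi^{n+1}} .
\]
The difference of the two soliton equations is
\begin{align}\label{key}
a\,\Lie_{\partial_t}\eta=-\ddb F .
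\end{align}
The first proposition turns this identity into a scalar equation. It needs no assumption at infinity.

\begin{prop}\label{prop potential}
The restriction of $F$ to $D$ is a constant $c$, and there is a smooth function $u:E\to\mathbb R$ with
\begin{align}\label{scalar}
\eta=\ddb u,\qquad F+a\,\partial_tu=c .
\end{align}
\end{prop}

The second one describes $u$ at infinity.

\begin{prop}\label{prop limit}
If \eqref{decay} holds, then $c\gamma\equiv0$, and $u-ct/a$ converges uniformly to a constant as $t\to\infty$.
\end{prop}

We first deduce the theorem, using the maximum principle as in \cite[Section 7]{BM}.

\begin{proof}[Proof of Theorem \ref{thm unique}]
Suppose that $c=0$. By Proposition \ref{prop limit}, $u$ has a limit at infinity, so it attains a global maximum or minimum on $E$. Let $g_\sigma$ be the metric with K\"ahler form $(1-\sigma)\omega_\varphi+\sigma\omega$, where $0\leq\sigma\leq1$. Writing $F=\int_0^1\frac{d}{d\sigma}\log\det g_\sigma\,d\sigma$ in holomorphic coordinates, we obtain from \eqref{scalar} that
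\[
\left(\int_0^1g_\sigma^{\bar kj}\,d\sigma\right)\partial_j\partial_{\bar k}u+a\,\partial_tu=0 .
\]
This is a linear elliptic equation with smooth coefficients and no term of order zero. By Hopf's strong maximum principle \cite[Theorem 3.5]{GT}, a solution of such an equation on a connected manifold is constant if it attains its maximum or minimum. Hence $\eta=0$.

If $\gamma\not\equiv0$, then $c=0$ by Proposition \ref{prop limit}, and (i) follows.

If $\gamma\equiv0$, consider the soliton $\tilde\omega:=\Phi_{-c}^*\omega$. We have
\[
\tilde\omega-\omega_\varphi=\Phi_{-c}^*\eta+(\Phi_{-c}^*\omega_\varphi-\omega_\varphi).
\]
The second term is $O(e^{-t})$ by Lemma \ref{lem dilation} (ii). In particular, $\Phi_{-c}^*\omega_\varphi$ and $\omega_\varphi$ are uniformly equivalent, so the first term is $O(t^{-\delta})$. Thus $\tilde\omega$ satisfies the assumptions of the theorem, and its constant in Proposition \ref{prop potential} is zero by \eqref{jacobian}, since $m=1$. The first paragraph gives $\tilde\omega=\omega_\varphi$, that is, $\omega=\Phi_c^*\omega_\varphi$ with $c=F|_D$. This proves (ii).
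\end{proof}

\subsection{An explicit potential}

\begin{proof}[Proof of Proposition \ref{prop potential}]
Let $\iota:D\to E$ be the zero section. Since $\Phi_s\circ\iota=\iota$, we have $\iota^*\Lie_{\partial_t}\eta=0$. By \eqref{key}, $\iota^*F$ is pluriharmonic on the compact manifold $D$, so it is a constant $c$. Next, $\iota^*\eta$ is an exact real $(1,1)$-form on a compact K\"ahler manifold. The classical $\partial\bar\partial$-Lemma gives $\iota^*\eta=\ddb u_D$ for a smooth real function $u_D$ on $D$. Define
\begin{align}\label{formula}
u(v):=u_D(\pi(v))-\frac2a\int_0^1\frac{F(\lambda v)-c}{\lambda}\,d\lambda .
\end{align}
The numerator is smooth in $(\lambda,v)\in[0,1]\times E$ and vanishes at $\lambda=0$, so the integrand is smooth on $[0,1]\times E$. Hence $u$ is smooth on $E$, and we may differentiate under the integral.

The maps $\rho_\lambda(v):=\lambda v$ are holomorphic and commute with the $\Phi_s$. We have $\rho_0=\iota\circ\pi$, and $\rho_\lambda=\Phi_{2\log\lambda}$ for $\lambda>0$. So $\frac{d}{d\lambda}\rho_\lambda^*=\frac2\lambda\rho_\lambda^*\Lie_{\partial_t}$ on forms and functions. Using \eqref{key}, we obtain
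\[
\ddb u=\rho_0^*\eta+\int_0^1\frac2\lambda\,\rho_\lambda^*\Lie_{\partial_t}\eta\,d\lambda
=\rho_0^*\eta+\int_0^1\frac{d}{d\lambda}\rho_\lambda^*\eta\,d\lambda=\eta .
\]
In the same way,
\[
a\,\partial_tu=-\int_0^1\frac2\lambda\,\rho_\lambda^*(\partial_tF)\,d\lambda=\rho_0^*F-F=c-F. \qedhere
\]
\end{proof}

\subsection{The potential at infinity}
We show that $u-ct/a$ has a limit along each ray, and then that the limit does not depend on the ray. The last step is a Liouville argument; compare the lemma on invariant pluriharmonic functions on cones in \cite[Section 2.1]{CD}.

\begin{proof}[Proof of Proposition \ref{prop limit}]
Put $w:=u-ct/a$ on $E\setminus D$. By \eqref{scalar} and \eqref{decay}, $\partial_tw=-F/a=O(t^{-\delta})$. This is integrable because $\delta>1$. Hence the limit
\[
w_\infty:=\lim_{s\to\infty}w\circ\Phi_s
\]
exists locally uniformly on $E\setminus D$, and $|w-w_\infty|=O(t^{1-\delta})$ as $t\to\infty$. The function $w_\infty$ is continuous and invariant under all $\Phi_s$. Since $\{t=0\}$ is compact, $w_\infty$ attains a global maximum and a global minimum.

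On a compact subset of $E\setminus D$, Lemma \ref{lem dilation} (i) and \eqref{decay} give, for large $s$,
\[
|\Phi_s^*\eta|_{\omega_\varphi}\leq Cs\,|\Phi_s^*\eta|_{\Phi_s^*\omega_\varphi}
=Cs\,\big(|\eta|_{\omega_\varphi}\circ\Phi_s\big)=O(s^{1-\delta}).
\]
By \eqref{setup} and \eqref{scalar}, $\ddb(w\circ\Phi_s)=\Phi_s^*\eta+\frac ca\,q^*\gamma$. Letting $s\to\infty$, we find
\begin{align}\label{limit}
\ddb w_\infty=\frac ca\,q^*\gamma
\end{align}
in the sense of distributions. As $\gamma\leq0$, one of the functions $\pm w_\infty$ is plurisubharmonic. It attains its maximum on the connected manifold $E\setminus D$, so it is constant. Thus $w$ converges uniformly to a constant as $t\to\infty$, and \eqref{limit} gives $c\gamma\equiv0$.
\end{proof}

\end{document}
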